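\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hbeta}{\hat\beta}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sgn}{sgn}

\title{Short proofs for the compatibility lower bound\\
and the critical tuning parameter of the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec established two limits on the performance of the Lasso. Its worst
prediction error over a given support is bounded below in terms of the
compatibility constant, and under Gaussian design there is a critical tuning
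parameter at which upper and lower bounds of the same order hold together.
We give short proofs of both theorems.

The first theorem follows from one deterministic inequality and needs only a
first moment of the noise. For the second, we complete a square around half
of the noise vector and apply Gordon's comparison inequality once. The matching
lower bound needs the norm of a single Gaussian vector. No restricted eigenvalue
or restricted isometry estimate is used. The sample size required for the upper
bound drops from $n\gg k\log^3(p/k)$ to $n\gg k\log(p/k)$, and the lower bound
holds with probability tending to one. We also correct a numerical factor in the
original lower bound and show that the corrected constant is optimal.
\end{abstract}

\section{Introduction}

Let a response vector $y\in\R^n$ be generated by the linear model
\begin{equation}\label{model}
  y=X\beta^*+\eps ,
\end{equation}
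with design $X\in\R^{n\times p}$, unknown target $\beta^*\in\R^p$ and noise
$\eps$. For a seminorm $h$ on $\R^p$, consider any measurable choice of
\begin{equation}\label{hbeta}
  \hbeta\in\argmin_{\beta\in\R^p}\ \|X\beta-y\|^2+2h(\beta),
\end{equation}
and write
\[
  \Delta=\hbeta-\beta^*,\qquad R=\|X\Delta\|
\]
for its error vector and its prediction error. The Lasso with tuning parameter
$\lambda>0$ corresponds to
\begin{equation}\label{lasso}
  h(\cdot)=\sqrt n\,\lambda\|\cdot\|_1 .
\end{equation}
The paper \cite{bellec-nb} has two main theorems on the size of $R$ for the
Lasso, Theorems 3.1 and 4.4 there. Our purpose is to prove both with as little
machinery as possible. The next paragraphs recall each result, how it has been
proved, and what changes here.

\subsubsection*{The price of correlated columns}

For a nonempty set $T\subset\{1,\dots,p\}$, the compatibility constant, in the
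form used in \cite{dhl,bellec-nb}, is
\begin{equation}\label{phi}
  \phi(1,T)=\inf_{u:\ \|u_{T^c}\|_1<\|u_T\|_1}
  \frac{\sqrt{|T|}\,\|Xu\|}{\sqrt n\,(\|u_T\|_1-\|u_{T^c}\|_1)} .
\end{equation}
Constants of this type govern the classical upper bounds for the Lasso
\cite{bvdg,dhl}. Theorem 3.1 of \cite{bellec-nb} shows that they cannot be
avoided: the supremum of $\E R$ over targets supported on $T$ is at least
$\lambda\sqrt{|T|}/\phi(1,T)$. A version in probability for symmetric noise
appeared earlier in \cite{bellec-opt}. Van de Geer \cite{vdg} obtained related
bounds under conditions on the design and on $\lambda$.

The proof in \cite{bellec-nb} goes through a quantity called the large signal
bias. It normalizes the target to have minimal penalty, shows by Lagrange
multipliers that this quantity is finite, and bounds a remainder by the second
moment of the noise. We keep the target and the test point of
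\cite{bellec-opt,bellec-nb} but remove these three steps, since the definition
\eqref{phi} already controls the remainder.

\subsubsection*{The critical tuning parameter}

Theorem 4.4 of \cite{bellec-nb} concerns Gaussian designs and a tuning parameter
slightly below $\sigma\sqrt{2\log(p/k)}$, where $\sigma$ is the noise level. At
that value $R$ is at most of order $\lambda\sqrt k$ for $k$-sparse targets, and
at least of the same order for every target. This is an $\ell_1$ analogue of the
minimal penalties of Birg\'e and Massart \cite{bm}. The sharp minimax rate is
studied in \cite{su-candes,guo}, and the analysis of the Lasso in \cite{guo}
takes $\lambda$ a constant factor above the critical value. Lecu\'e and Shang
\cite{lecue-shang} recently determined the estimation error up to absolute
constants, for diagonal covariances and a wide range of $\lambda$.

The original proof occupies Appendices C--F of \cite{bellec-nb}. For the upper
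bound it introduces a second threshold below $\lambda$, confines $\Delta$ to a
cone, bounds the Gaussian width of that cone, and deduces a restricted eigenvalue
estimate from Gordon's escape theorem. For the lower bound it estimates the
sparsity of a soft-thresholded vector and then invokes uniform deviation
inequalities over all sparse vectors \cite{mpt,lmpv}.

\subsubsection*{Gaussian comparison with half of the noise}

The closest precedent for our upper bound is due to Thrampoulidis, Oymak and
Hassibi \cite{toh}. They bound the error of the \emph{square-root} Lasso by
applying Gordon's inequality directly to its objective. Their bound carries a
factor $2$, so it does not give the constant needed here. For the constrained
Lasso they avoid this factor by combining two Gaussian estimates
\cite{oth-simple}.

Our observation is that the optimality condition of the \emph{ordinary} Lasso
implies the basic inequality of the square-root Lasso with $\eps$ replaced by
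$\eps/2$; see \eqref{half}. The method of \cite{toh} then applies, and halving
the noise cancels the factor $2$. Completing the square in this way is familiar
from projections onto convex sets, but we have not seen it used for this purpose.

For the lower bound we use the same soft-thresholded test vector $u$ as
\cite{bellec-nb}. This vector depends on $X$ only through $X^\top\eps$, so
conditioning on $X^\top\eps$ gives the law of $\|Xu\|$ exactly, and no uniform
bound is needed.

\subsection*{Organization of the paper}

The argument has three parts.
\begin{enumerate}
\item Section~\ref{sec:opt} evaluates the optimality condition of \eqref{hbeta}
at three points.
\item Section~\ref{sec:compat} derives the compatibility lower bound.
\item Section~\ref{sec:critical} treats the critical tuning parameter. One
constant in \cite[Theorem 4.4]{bellec-nb} is incorrect as printed, and
Section~\ref{sec:statement} gives the correction.
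\end{enumerate}
A Gaussian integral is computed in Appendix~\ref{app:tail}. The only substantial
results quoted without proof are the Gaussian Poincar\'e inequality and Gordon's
comparison inequality, both stated in Section~\ref{sec:tools}.

\section*{Notation}

The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{op}$ stand for the
Euclidean, $\ell_1$ and operator norms, and $\|u\|_0$ is the size of the support
of $u$. The vector $u_T$ agrees with $u$ on $T$ and vanishes elsewhere. We set
$x_+=\max(x,0)$, and $Z$ is a standard normal variable. Limits are taken along a
sequence of regression problems. We write $a\sim b$ when $a/b\to1$. The notation
$o(1)$ is reserved for deterministic sequences, and $o_P$, $O_P$ have their usual
meaning.

\section{Three consequences of optimality}\label{sec:opt}

\begin{proposition}\label{prop:opt}
Let $h$ be a seminorm. For every realization of $(X,\eps)$, every $u\in\R^p$ and
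every $t>0$,
\begin{align}
  \eps^\top Xu-h(u)&\le \|Xu\|\,R, \label{barrier}\\
  R^2+h(\hbeta)-h(\beta^*)&\le\eps^\top X\Delta, \label{basic}\\
  h(\hbeta)-h(\beta^*-tu)-t\,\eps^\top Xu&\le(t\|Xu\|+\|\eps\|)\,R. \label{ray}
\end{align}
\end{proposition}

\begin{proof}
The vector $X^\top(y-X\hbeta)=X^\top(\eps-X\Delta)$ is a subgradient of $h$ at
$\hbeta$, that is,
\[
  (\eps-X\Delta)^\top X(\beta-\hbeta)\le h(\beta)-h(\hbeta)
  \qquad\text{for all }\beta\in\R^p .
\]
The choice $\beta=\hbeta+u$ gives \eqref{barrier}, by the triangle and
Cauchy--Schwarz inequalities. The choice $\beta=\beta^*$ gives \eqref{basic}.
For $\beta=\beta^*-tu$ the left side equals
\[
  -t\,\eps^\top Xu+(tXu-\eps)^\top X\Delta+R^2
  \ \ge\ -t\,\eps^\top Xu-(t\|Xu\|+\|\eps\|)R,
\]
which gives \eqref{ray}.
\end{proof}

Inequality \eqref{barrier} is the noise barrier of \cite{bellec-opt,bellec-nb},
and \eqref{basic} is the standard starting point for upper bounds.

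\section{The compatibility constant cannot be avoided}\label{sec:compat}

The following is \cite[Theorem 3.1]{bellec-nb}, with a first moment of the noise
in place of a second.

\begin{theorem}\label{thm:compat}
Let $X$ be deterministic, let $\phi(1,T)>0$, and suppose that $\E\|\eps\|<\infty$
and $\E\eps=0$. For all $\lambda>0$ and $\gamma\in(0,1)$ there is a target
$\beta^*$ supported on $T$ for which the Lasso satisfies
\[
  \E\|X(\hbeta-\beta^*)\|\ge(1-\gamma)\,\frac{\lambda\sqrt{|T|}}{\phi(1,T)} .
\]
\end{theorem}

\begin{proof}
By \eqref{phi}, $B=\lambda\sqrt{|T|}/\phi(1,T)$ is the smallest constant such
that $h(v_T)-h(v_{T^c})\le B\|Xv\|$ for all $v$. Pick $u$ with $\|Xu\|=1$ and
$b:=h(u_T)-h(u_{T^c})>(1-\gamma)B$, and let $\beta^*=tu_T$. Then
\[
  h(\hbeta)\ge h(\beta^*)-h(\Delta_T)+h(\Delta_{T^c})\ge t\,h(u_T)-BR,
  \qquad h(\beta^*-tu)=t\,h(u_{T^c}).
\]
Substituting in \eqref{ray} yields
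\[
  R\ \ge\ \frac{t}{t+B+\|\eps\|}\,\bigl(b-\eps^\top Xu\bigr).
\]
By dominated convergence, the expectation of the right side tends to $b$ as
$t\to\infty$. Any large enough $t$ therefore proves the claim.
\end{proof}

\section{The phase transition under Gaussian design}\label{sec:critical}

\subsection{Upper and lower bounds at the critical value}\label{sec:statement}

We work in the setting of \cite[Section 4.3]{bellec-nb}.

\begin{assumption}\label{assum}
The noise is a fixed vector with $\|\eps\|^2=n\sigma^2>0$. The rows of $X$ are
independent $N(0,\Sigma)$ vectors, and $\Sigma_{jj}\le1$ for all $j$.
\end{assumption}

Given a constant $\kappa>0$ and an integer $k\ge1$ with $p/k$ large, define
\begin{equation}\label{L}
  L=\sigma\sqrt{2\log\Bigl(\frac pk\,\frac{4}{\kappa\sqrt{2\pi}}\Bigr)
  -5\log\Bigl(2\log\frac pk\Bigr)} .
\end{equation}

\begin{theorem}\label{thm:critical}
Let Assumption~\ref{assum} hold and let $\hbeta$ be the Lasso with tuning
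parameter $\lambda$. Let $p/k\to\infty$, with $\kappa,C_{\min},C_{\max}>0$ fixed.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\|\Sigma^{-1}\|_{op}\le C_{\min}^{-2}$, $\|\beta^*\|_0\le k$,
$\lambda\ge L$ and $k\lambda^2/(n\sigma^2)\to0$. With probability tending to one,
\begin{equation}\label{upper}
  \max\bigl\{R,\ \sqrt n\,\|\Sigma^{1/2}\Delta\|\bigr\}
  \le(1+o(1))\,\frac{\sqrt{\lambda^2\|\beta^*\|_0+\kappa L^2k}}{C_{\min}} .
\end{equation}
\item Suppose that $\Sigma_{jj}=1$ for all $j$, $\|\Sigma\|_{op}\le C_{\max}^2$
and $k\log^3(p/k)/n\to0$. With probability tending to one, simultaneously for all
$\beta^*\in\R^p$ and all $\lambda\le L$,
\begin{equation}\label{lower}
  R\ge(1-o(1))\,\frac{L\sqrt{\kappa k}}{C_{\max}} .
\end{equation}
\end{enumerate}
\end{theorem}

We now compare this with \cite[Theorem 4.4]{bellec-nb}. That statement has the
same assumptions on $\Sigma$ and $\beta^*$, requires $k\log^3(p/k)/n\to0$ in both
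parts, and takes
\begin{equation}\label{LB}
  \lambda=\sigma\sqrt{2\log\Bigl(\frac pk\,\frac{4}{\xi\sqrt{2\pi}}\Bigr)
  -5\log\log\frac pk},\qquad \xi\in(0,1).
\end{equation}
It asserts the upper bound $(1+o(1))(1+\sqrt\xi)\lambda\sqrt k/C_{\min}$ with
probability tending to one, and the lower bound
$(1-o(1))\lambda\sqrt{\xi k}/C_{\max}$ with probability at least $1/3$.

\begin{itemize}
\item The value \eqref{LB} equals $L$ for $\kappa=2^{-5/2}\xi$. Since
$\sqrt{1+\kappa}\le1+\sqrt\xi$, part (i) gives the asserted upper bound, under
the weaker condition $k\log(p/k)/n\to0$. Part (ii) gives the asserted lower bound
multiplied by $2^{-5/4}$, with probability tending to one.

\item The factor $2^{-5/4}$ is necessary, so the lower bound is false as printed.
Indeed, take $\Sigma=I_p$ and $\beta^*=0$. Then \eqref{upper} and \eqref{lower}
together show that $R/(\lambda\sqrt{\xi k})\to2^{-5/4}$ in probability. The slip
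is in \cite[Appendix F]{bellec-nb}, where, with $\sigma=1$, the ratio
$\log(p/k)^{5/2}/\lambda^3\sim2^{-5/2}\lambda^2$ is replaced by $\lambda^2$.

\item Alternatively, replace $\log\log(p/k)$ by $\log(2\log(p/k))$ in \eqref{LB}.
This is the case $\kappa=\xi$, and Theorem~\ref{thm:critical} then gives both
bounds with exactly the asserted constants.
\end{itemize}
The correction does not affect the phase transition described in
\cite{bellec-nb}.

\subsection{Gaussian preliminaries}\label{sec:tools}

Dividing $y$, $\beta^*$ and $\lambda$ by $\sigma$, we assume from now on that
$\sigma=1$. Then $\|\eps\|=\sqrt n$, and
\[
  g=X^\top\eps/\sqrt n\quad\text{has law } N(0,\Sigma).
\]
The formula \eqref{L} enters only through the following relations, which are
checked in Appendix~\ref{app:tail}:
\begin{equation}\label{moments}
  L^2\sim2\log(p/k),\qquad
  p\,\E(|Z|-L)_+^2\sim\kappa kL^2,\qquad
  p\,\E(|Z|-L)_+\sim\kappa kL^3/2 .
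\end{equation}

The Gaussian Poincar\'e inequality \cite[Section 3.7]{blm} says that a
$K$-Lipschitz function of a standard normal vector has variance at most $K^2$.
The second tool is Gordon's inequality \cite[Lemma 3.1]{gordon}, in the form
given in \cite[Lemma 5.1]{oth} and \cite[Lemma 2.1]{toh}.

\begin{lemma}[Gordon]\label{lem:gordon}
Let $G\in\R^{n\times p}$, $z\in\R^n$ and $z'\in\R^p$ have independent standard
normal entries. Let $V\subset\R^p$ be compact and let $\psi$ be continuous. For
every $c\in\R$,
\[
  \Pb\Bigl(\min_{v\in V}\max_{\|w\|=1}\{w^\top Gv+\psi(v,w)\}\le c\Bigr)
  \le2\,\Pb\Bigl(\min_{v\in V}\max_{\|w\|=1}
  \{\|v\|\,z^\top w-v^\top z'+\psi(v,w)\}\le c\Bigr).
\]
\end{lemma}

The cited statements have $<c$ in both events. Applying them at $c'>c$ and
letting $c'\downarrow c$ gives the form above.

\subsection{The upper bound}

Let $\Sigma$ be invertible, let $T$ be the support of $\beta^*$, and set
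$s_j=\sgn(\beta_j^*)$. Define
\[
  D(u)=\lambda\sum_{j\in T}s_ju_j+\lambda\sum_{j\notin T}|u_j|,
  \qquad
  M(x)=\max_{\|\Sigma^{1/2}u\|\le1}\{x^\top u-D(u)\}\ \ge0 .
\]
Because $D$ is positively homogeneous,
\begin{equation}\label{M}
  x^\top u-D(u)\le M(x)\,\|\Sigma^{1/2}u\|\qquad\text{for all }x,u\in\R^p .
\end{equation}
The next proposition bounds the error of the Lasso in terms of three scalar
random variables, for all $n$, $p$ and $\lambda$.

\begin{proposition}\label{prop:half}
Let Assumption~\ref{assum} hold with $\sigma=1$. Write $M=M(g)$, and let $z$ be a
standard normal vector in $\R^n$ independent of $X$. Then
$R^2\le\sqrt n\,M\,\|\Sigma^{1/2}\Delta\|$, and for every $\rho>0$,
\begin{equation}\label{compare}
  \Pb\bigl(\|\Sigma^{1/2}\Delta\|\ge\rho\bigr)
  \le2\,\Pb\bigl(\rho\,(\|z\|^2-M^2)\le\sqrt n\,M+\eps^\top z\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $h(\hbeta)-h(\beta^*)\ge\sqrt n\,D(\Delta)$, inequality \eqref{basic} shows
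that $u=\Delta$ satisfies
\begin{equation}\label{star}
  \|Xu\|^2+\sqrt n\,D(u)\le\eps^\top Xu .
\end{equation}
The right side is $\sqrt n\,g^\top u$, so the first claim follows from \eqref{M}.

Inequality \eqref{star} is preserved when $u$ is multiplied by a number in
$[0,1]$. Hence, if $\|\Sigma^{1/2}\Delta\|\ge\rho$, it holds for some $u$ with
$\|\Sigma^{1/2}u\|=\rho$. Completing the square turns \eqref{star} into
$\|Xu-\eps/2\|^2+\sqrt n\,D(u)\le n/4$. As $a\le a^2/\sqrt n+\sqrt n/4$ for every
real $a$, we obtain
\begin{equation}\label{half}
  \|Xu-\eps/2\|+D(u)\le\sqrt n/2 .
\end{equation}

Write $X=G\Sigma^{1/2}$ and $v=\Sigma^{1/2}u$. The left side of \eqref{half} is
\[
  \max_{\|w\|=1}\{w^\top Gv+\psi(v,w)\},\qquad
  \psi(v,w)=-w^\top\eps/2+D(\Sigma^{-1/2}v).
\]
Apply Lemma~\ref{lem:gordon} with $V=\{v:\|v\|=\rho\}$ and $c=\sqrt n/2$. On the
right side of the lemma, the maximum over $w$ equals
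\[
  \|\rho z-\eps/2\|-\bigl\{(\Sigma^{1/2}z')^\top u-D(u)\bigr\}
  \ \ge\ \|\rho z-\eps/2\|-\rho\,M(\Sigma^{1/2}z'),
\]
by \eqref{M}. Since $\Sigma^{1/2}z'$ has the law of $g$, this proves
\[
  \Pb\bigl(\|\Sigma^{1/2}\Delta\|\ge\rho\bigr)
  \le2\,\Pb\bigl(\|\rho z-\eps/2\|\le\sqrt n/2+\rho M\bigr).
\]
Square the last inequality, cancel $n/4$ and divide by $\rho$ to get
\eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(i)]
Put $m=(\lambda^2\|\beta^*\|_0+\kappa L^2k)^{1/2}/C_{\min}$. The assumptions give
$m\to\infty$ and $m^2/n\to0$. By the Cauchy--Schwarz inequality and
$\|u\|\le\|\Sigma^{1/2}u\|/C_{\min}$,
\[
  C_{\min}^2M^2\le\sum_{j\in T}(g_j-\lambda s_j)^2
  +\sum_{j\notin T}(|g_j|-\lambda)_+^2 .
\]
Each $g_j$ is centered normal with variance at most $1$, and $\lambda\ge L$. So
the right side has mean at most
$(1+\lambda^2)\|\beta^*\|_0+p\,\E(|Z|-L)_+^2$, and \eqref{moments} gives
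$\E M\le(1+o(1))m$. The map $z'\mapsto M(\Sigma^{1/2}z')$ is $1$-Lipschitz, so
$M$ has variance at most $1$. Therefore $M\le(1+o_P(1))m$.

Fix $\eta>0$ and take $\rho=(1+\eta)m/\sqrt n$. After division by $m\sqrt n$, the
event on the right side of \eqref{compare} reads
\[
  (1+\eta)\,\frac{\|z\|^2-M^2}{n}\le\frac Mm+\frac{\eps^\top z}{m\sqrt n}.
\]
The left side tends to $1+\eta$ in probability. The right side is at most
$1+o_P(1)$, because $\eps^\top z/\sqrt n$ is standard normal. Thus, with
probability tending to one,
\[
  \sqrt n\,\|\Sigma^{1/2}\Delta\|\le(1+\eta)m
  \qquad\text{and}\qquad
  R^2\le(1+\eta)mM\le(1+\eta)^2m^2 .
\]
Letting $\eta$ tend to zero slowly enough gives \eqref{upper}.
\end{proof}

Proposition~\ref{prop:half} holds with the same proof for any seminorm $h$, with
$\sqrt n\,D$ taken to be the directional derivative of $h$ at $\beta^*$.

\subsection{The lower bound}

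\begin{proof}[Proof of Theorem~\ref{thm:critical}(ii)]
Let $u_j=\sgn(g_j)(|g_j|-L)_+$ and $W=\|u\|$, so that
$g^\top u=W^2+L\|u\|_1$. For every $\beta^*$ and every $\lambda\le L$, inequality
\eqref{barrier} gives
\begin{equation}\label{test}
  \sqrt n\,W^2\le\|Xu\|\,R .
\end{equation}
Neither $W$ nor $\|Xu\|$ depends on $\beta^*$ or $\lambda$. We estimate them in
turn.

Each $g_j$ is standard normal, so $\E W^2\sim\kappa kL^2\to\infty$ by
\eqref{moments}. Soft thresholding is $1$-Lipschitz, so $W$ is a
$C_{\max}$-Lipschitz function of a standard normal vector and has variance at
most $C_{\max}^2$. Hence $W=(1+o_P(1))L\sqrt{\kappa k}$.

Let $\Pi$ be the orthogonal projection onto $\eps^\perp$. Then
\[
  \|Xu\|^2=(g^\top u)^2+\|\Pi Xu\|^2 .
\]
The variable $g^\top u$ is nonnegative and has mean $O(kL^4)$ by
\eqref{moments}. Since $kL^6/n\to0$, we get
$(g^\top u)^2=O_P(k^2L^8)=o_P(nW^2)$. Next, $\Pi X$ and $g$ are jointly Gaussian
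and uncorrelated, hence independent, and $u$ is a function of $g$. Conditionally
on $g$, the variable $\|\Pi Xu\|^2$ is therefore distributed as
$\|\Sigma^{1/2}u\|^2\chi^2_{n-1}$, where $\|\Sigma^{1/2}u\|\le C_{\max}W$.
Altogether,
\[
  \|Xu\|\le(1+o_P(1))\,C_{\max}\sqrt n\,W .
\]
With \eqref{test} this gives $R\ge(1-o_P(1))W/C_{\max}$, and \eqref{lower}
follows.
\end{proof}

\appendix

\section{Moments of $(|Z|-L)_+$}\label{app:tail}

\begin{proof}[Proof of \eqref{moments}]
Recall that $\sigma=1$, and let $\varphi$ be the standard normal density. Since
$\kappa$ is fixed and $p/k\to\infty$, definition \eqref{L} gives
$L^2\sim2\log(p/k)$ and
\[
  4p\,\varphi(L)=\kappa k\bigl(2\log(p/k)\bigr)^{5/2}\sim\kappa kL^5 .
\]
For $q\in\{1,2\}$, the substitution $x=s/L$ and dominated convergence give
\[
  \E(|Z|-L)_+^q=2\int_0^\infty x^q\varphi(L+x)\,dx
  =\frac{2\varphi(L)}{L^{q+1}}\int_0^\infty s^qe^{-s-s^2/(2L^2)}\,ds
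  \sim\frac{2\,q!\,\varphi(L)}{L^{q+1}} .
\]
Combining the two displays proves \eqref{moments}.
\end{proof}

\end{document}
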